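\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title{Smooth Galois covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 3$ and $G$ a finite group of automorphisms with $X/G\cong\PP^n$. We classify these pairs when $X$ has Picard number one: $G$ is a central quotient of a complex reflection group, and $X$ is an \'etale quotient of a weighted complete intersection cut out by the basic invariants of that group. This follows from a structure theorem valid over any smooth base. We then prove that the Picard number is one whenever $|G|<n!$. This bound is sharp, and for $n\geq 4$ the exceptions of degree $n!$ all come from vector bundles of rank two on $\PP^n$. As an application, Hartshorne's conjecture on complete intersections holds for varieties that admit a Galois projection.
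\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be a Galois cover of smooth complex projective varieties of dimension $n$, with group $G$. We want to know which groups can occur and which equations define $X$, especially when $Y=\PP^n$. This question is common to two long-standing problems.

The first is to find explicit equations for non-abelian Galois covers. Abelian covers were described by Pardini \cite{Pa}. Beyond these, there are results for particular classes of groups, due to Tokunaga \cite{To} and Catanese and Perroni \cite{CP} for dihedral groups and to Mohajer \cite{Mo} for metabelian groups. Over $\PP^n$ there are also results for particular classes of varieties. Yoshihara \cite{Yo} introduced Galois embeddings and found their groups for abelian surfaces, Auffarth and Lucchini Arteche \cite{ALA} treated abelian varieties, and Luo and Zhang \cite{LZ} recently classified the Galois covers $\PP^n\to\PP^n$.

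The second is the analogue for branched covers of Hartshorne's conjecture \cite{Har}: a smooth cover of $\PP^n$ of small degree $d$ should be a complete intersection in a suitable sense. Lazarsfeld \cite{L1} proved that $H^i(\PP^n,\C)\cong H^i(X,\C)$ for $i\leq n+1-d$, and that a triple cover is a hypersurface in a line bundle when $n\geq 4$. Gaffney and Lazarsfeld \cite{GL} found a point of total ramification when $d\leq n+1$. These statements give nothing once $d>n+1$.

In this article we solve the first problem for every group when $X$ has Picard number one and $n\geq 3$, and we solve the second problem for Galois covers, with the optimal bound $d<n!$.

We need some notation. Let $W\subset\mathrm{GL}(V)$ be a finite complex reflection group with $V^W=0$, and let $V=V_1\oplus\cdots\oplus V_m$ be the decomposition into irreducible summands. Choose basic invariants $\theta_1,\ldots,\theta_r$, each one depending on a single summand, so that $\theta=(\theta_j):V\to V/W=\C^r$ is the quotient map. The torus $T=(\C^*)^m$ acts on $V$ by scalars on each summand, and it contains the center of $W$. A \emph{mirror} of $f$ is a component of its ramification divisor, and a \emph{reflection} in $G$ is a non-trivial element that fixes a mirror pointwise. Our first result is the following (cf.~Section \ref{sec structure}).

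\begin{theorem}\label{thm structure}
Assume that $n\geq 3$, that $G$ is generated by reflections and that every mirror is ample. Then there exist a complex reflection group $W$, a subgroup $K$ of its center, a principal $T/K$-bundle $Q\to Y$ and a $T$-equivariant morphism $a:Q\to V/W$ such that:
\begin{enumerate}
\item $G\cong W/K$;
\item $X\cong\{(b,v)\in Q\times V\mid \theta(v)=a(b)\}/T$, as $G$-covers of $Y$;
\item\label{item simple} if $\dim X^G>0$, then $K=1$. In this case there are line bundles $M_i$ on $Y$ such that $X$ is defined in $\bigoplus_i V_i\otimes M_i$ by equations $\theta_j(v)=a_j$, where $a_j\in H^0(Y,M_i^{\deg\theta_j})$ if $\theta_j$ depends on $V_i$.
\end{enumerate}
\end{theorem}

Mirrors are always ample if $X$ has Picard number one. The assumption on $G$ is harmless, since the subgroup $F$ generated by reflections contains every stabilizer, so that $X/F\to Y$ is \'etale. For a dihedral group, the covers in Item \eqref{item simple} are the \emph{simple} covers of \cite{CP}. We use this name for every $W$.

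Over $\PP^n$ the data become polynomials. Give the variables $y_0,\ldots,y_n$ a weight $q>0$, and give the coordinates on $V_i$ a weight $k_i>0$. Choose forms $a_j(y)$ of the same weighted degree as $\theta_j$, and put
\begin{equation}\label{eq cone}
C=\{(y,v)\in\C^{n+1}\times V\mid \theta_j(v)=a_j(y),\ 1\leq j\leq r\}.
\end{equation}
Suppose that $C\setminus\{0\}$ is smooth and that $\C^*$ acts freely on it. Then $\widetilde X=(C\setminus\{0\})/\C^*$ is a smooth weighted complete intersection with $\widetilde X/W=\PP^n$. Let $K$ be a central subgroup of $W$ each of whose elements acts on $\widetilde X$ either trivially or without fixed points. We call $\widetilde X/K\to\PP^n$ a \emph{Chevalley cover}. In Section \ref{sec Pn} we prove:

\begin{theorem}\label{thm Pn}
Let $f:X\to\PP^n$ be a Galois cover with $X$ smooth and $n\geq 3$. The following are equivalent:
\begin{enumerate}
\item $X$ has Picard number one;
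\item every mirror is ample;
\item $f$ is a Chevalley cover.
\end{enumerate}
\end{theorem}

There is no restriction on the degree here. When the degree is small, no assumption on $X$ is needed other than smoothness. To state this, let $E$ be a vector bundle of rank two on $\PP^n$ and let $\PP(E)$ be its bundle of lines. Given a section $\sigma$ of $\PP(\Sym^nE)\to\PP^n$, let $X_\sigma\to\PP^n$ be the pullback by $\sigma$ of the multiplication map
\[\PP(E)\times_{\PP^n}\cdots\times_{\PP^n}\PP(E)\to\PP(\Sym^nE).\]
Thus $X_\sigma$ parametrizes the ordered roots of a family of binary forms of degree $n$.

\begin{theorem}\label{thm degree}
Let $f:X\to\PP^n$ be a Galois cover with group $G$, with $X$ smooth and $n\geq 3$.
\begin{enumerate}
\item\label{item less} If $|G|<n!$, then $f$ is a Chevalley cover.
\item\label{item equal} If $n\geq 4$, $|G|=n!$ and $f$ is not a Chevalley cover, then $G\cong S_n$ and $X\cong X_\sigma$ over $\PP^n$ for some $E$ and $\sigma$.
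\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec degree}. The cover $(\PP^1)^n\to\PP^n$ shows that the bound is sharp in every dimension. In fact every bundle $E$ occurs in Item \eqref{item equal}, so $n!$ is exactly the degree at which rank two bundles on $\PP^n$ enter the classification. We do not classify covers of degree greater than $n!$ and higher Picard number, and we do not treat surfaces.

The proof of Theorem \ref{thm degree} starts from the fact that all stabilizers are reflection groups. By adapting the connectedness argument of \cite{GL}, we show that a maximal irreducible factor of a stabilizer is normal in $G$, unless it has rank $n$. The Hodge index theorem, applied along its fixed locus, then forces the mirrors to be ample when this rank is at most $n-2$. For Theorem \ref{thm structure} we lift the reflections to a graded ring and use Chevalley's divided differences \cite{Ch}. Lifts of this kind were used for self-covers in \cite{LZ} and by Jiang and Luo \cite{JL}. For abelian covers with ample branch components, the central extension that appears here is known from work of Pardini and Tovena \cite{PT}.

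Section \ref{sec consequences} contains consequences, including the case of Hartshorne's conjecture mentioned in the abstract. Examples are given in Section \ref{sec examples}.

\section{Notations and Preliminaries}\label{sec prelim}

\begin{conv}
Except in Corollary \ref{cor normal}, $X$ is a smooth connected complex projective variety of dimension $n\geq 3$, the finite group $G$ acts faithfully on $X$, and $f:X\to Y=X/G$ has smooth target. We write $\sim$ and $\equiv$ for linear and numerical equivalence.
\end{conv}

A linear automorphism $s\neq 1$ of finite order is a \emph{reflection} if it fixes a hyperplane pointwise. A non-zero vector in the image of $s-1$ is a \emph{root} of $s$. A finite group $W\subset\mathrm{GL}(V)$ generated by reflections has \emph{rank} $\dim V/V^W$, and it is \emph{irreducible} if $V/V^W$ is an irreducible representation. Fix an invariant Hermitian form, and join two roots when they are not orthogonal. The connected components of the graph obtained from any generating set of reflections give the decomposition of $W$ into \emph{irreducible factors}. The ring $\C[V]^W$ is a polynomial ring, and $\C[V]$ is free of rank $|W|$ over it \cite{Ch,ST}.

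The action of a stabilizer $G_x$ is linearizable near $x$. Since $Y$ is smooth, the Chevalley--Shephard--Todd Theorem says that $G_x$ acts on $T_xX$ as a reflection group. A mirror $D$ is a connected component of the fixed locus of its pointwise stabilizer $G_D$, so it is smooth. The mirrors through $x$ correspond bijectively to the reflecting hyperplanes of $G_x$. In particular, two distinct mirrors are transversal, and $G_x$ is generated by the groups $G_D$ with $x\in D$.

We will use the following classical results.
\begin{itemize}
\item (Lefschetz, \cite[\S3.1]{L2}.) If $D\subset X$ is a smooth ample divisor, then $\Pic(X)\to\Pic(D)$ is injective. This uses $n\geq 3$.
\item (Fulton--Hansen, \cite{FH}.) If $Z_1\to\PP^n$ and $Z_2\to\PP^n$ are finite morphisms from irreducible varieties with $\dim Z_1+\dim Z_2>n$, then $Z_1\times_{\PP^n}Z_2$ is connected.
\item (Hamm, \cite{Ham}.) The link of an isolated complete intersection singularity of dimension $n+1$ is $(n-1)$-connected.
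\item (Descent.) A $G$-equivariant vector bundle on $X$ comes from $X/G$ if, for every $x$, the group $G_x$ acts trivially on the fiber at $x$.
\end{itemize}

The factorial in Theorem \ref{thm degree} comes from an elementary bound.

\begin{lemma}\label{lem order}
An irreducible reflection group $W$ of rank $r$ has order at least $(r+1)!$. Equality holds only for $S_{r+1}$ in its standard representation.
\end{lemma}

\begin{proof}
We may assume $V^W=0$. The case $r=1$ is clear. If $U\neq V$ is a non-zero subspace, then some reflection does not preserve $U$, and its root is neither in $U$ nor orthogonal to $U$. Adding one root at a time, we obtain an irreducible reflection subgroup $W'$ of rank $r-1$. It fixes a vector $v\neq 0$. The orbit $Wv$ spans $V$ and has sum zero, so it has at least $r+1$ elements. By induction, $|W|\geq (r+1)|W'|\geq (r+1)!$. In case of equality the orbit has exactly $r+1$ elements, and $W$ is the group of all their permutations.
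\end{proof}

\section{Proof of Theorem \ref{thm structure}}\label{sec structure}

We may assume $G\neq 1$. Since ample divisors meet, a reflection $s\in G$ fixes exactly one mirror pointwise. We denote it by $D_s$.

\begin{lemma}\label{lem linear}
If $s$ is a reflection and $D$ is a mirror with $sD\neq D$, then $D\sim D_s$.
\end{lemma}

\begin{proof}
The intersection of two distinct mirrors is a smooth ample divisor on each of them, so it is irreducible because $n\geq 3$. The mirrors $D$, $sD$ and $D_s$ are distinct. Since $s$ is the identity on $D_s$, the mirrors $D$ and $sD$ cut out the same divisor $Z$ on $D_s$. Hence $D\sim sD$ by the Lefschetz theorem. Moreover $Z\subset D\cap sD$, and so $Z=D\cap sD$. Thus $sD$ and $D_s$ cut out the same divisor on $D$, which gives $sD\sim D_s$.
\end{proof}

Consider the smallest equivalence relation on mirrors for which $D$ is equivalent to $D_s$ whenever $sD\neq D$. Let $\mathcal A_1,\ldots,\mathcal A_m$ be its classes. By Lemma \ref{lem linear}, the mirrors $D\in\mathcal A_i$ are the zero divisors of sections $\varphi_D$ of a single ample line bundle $L_i$. Let $P\to X$ be the fiber product of the complements of the zero sections in the $L_i^{-1}$. It is a principal bundle under $T=(\C^*)^m$, and its ring of functions is
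\[R=\bigoplus_{e\in\Z^m}R_e,\qquad R_e=H^0(X,L_1^{e_1}\otimes\cdots\otimes L_m^{e_m}).\]
Let $U_i\subset R$ be the span of the $\varphi_D$ with $D\in\mathcal A_i$. Put $U=\bigoplus U_i$, $V_i=U_i^*$ and $V=U^*$.

A reflection $s$ is the identity on $D_s$, so $s^*L_i\cong L_i$ by the Lefschetz theorem. Hence $s$ lifts to an automorphism of $P$ commuting with $T$. Over the connected projective variety $D_s$, such a lift acts by a constant element of $T$. There is therefore a unique lift $\tilde s$ that is the identity over $D_s$, and it has the same order as $s$.

Let $W$ be the group generated by the $\tilde s$. It surjects onto $G$, and the kernel $K$ is a subgroup of $T$.

\begin{lemma}\label{lem roots}
For every reflection $s$ and every mirror $D$ we have
\[\varphi_D\circ\tilde s-\varphi_D=c\,\varphi_{D_s}\]
for a constant $c$. This constant is non-zero if and only if $D=D_s$ or $sD\neq D$.
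\end{lemma}

\begin{proof}
The left-hand side vanishes over $D_s$, so the equality holds for some $c\in R$. If $D=D_s$ or $sD\neq D$, then $D$ and $D_s$ belong to the same class. Hence $c\in R_0=\C$. In the first case $c\neq 0$ because $\tilde s$ acts non-trivially in the direction normal to its fixed divisor. In the second case $c\neq 0$ because $\varphi_D\circ\tilde s$ and $\varphi_D$ have different zeros. In the remaining case $\varphi_D\circ\tilde s$ is a constant multiple of $\varphi_D$, and restricting over $D_s$ shows that the two functions are equal.
\end{proof}

Thus $W$ preserves each $U_i$. Its determinant on $U_i$ takes finitely many values, since $W$ is generated by finitely many elements of finite order. On $K$ this determinant is $z\mapsto z_i^{\dim U_i}$. It follows that $K$ is finite, and hence so is $W$.

By Lemma \ref{lem roots}, $\tilde s$ acts on $U$ as a reflection with root $\varphi_{D_s}$. These roots span $U$, and the connected components of their graph are the classes $\mathcal A_i$. So $W$ acts on $V$ through a reflection group with $V^W=0$ and with irreducible summands $V_i$. The next result shows that this action loses no information.

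\begin{proposition}\label{prop ring}
The group $W$ acts faithfully on $V$, and the natural map
\[R^W\otimes_{\C[V]^W}\C[V]\to R\]
is an isomorphism. Consequently $P\cong (P/W)\times_{V/W}V$.
\end{proposition}

\begin{proof}
For $h\in R$, the function $h\circ\tilde s-h$ is divisible by $\varphi_{D_s}$. So $W$ acts trivially on $R/UR$. If $h\in R_e$ has average $\bar h$ over $W$, we can then write
\[h=\bar h+\sum_D\varphi_Dh_D\]
with each $h_D$ homogeneous and $\varphi_Dh_D\in R_e$. Fix an ample class $H$ and put $\deg R_e=\sum_i e_i(L_i\cdot H^{n-1})$. The $h_D$ have smaller degree than $h$, and $R$ vanishes in negative degrees. By induction, $R$ is generated by $R^W$ and $U$. This is the surjectivity in the statement.

Taking norms of sections of powers of $L_1$, we can cover $P$ by affine open sets $\{g\neq 0\}=\operatorname{Spec}R[1/g]$ with $g\in R^W$. An element of $W$ that acts trivially on $V$ acts trivially on $R$, and therefore on $P$. This proves faithfulness.

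The domain $R$ now has rank $|W|$ over $R^W$. It is a quotient of $R^W\otimes_{\C[V]^W}\C[V]$, which is free of the same rank. Hence the two are isomorphic. The last assertion follows by inverting the functions $g$.
\end{proof}

We now finish the proof. We view $W$ as a subgroup of $\mathrm{GL}(V)$, in which $K\subset T$ is central, and we have $G=W/K$. Put $Q=P/W$. The evaluation map $P\to V$ is equivariant for both $W$ and $T$, so it induces a $T$-equivariant map $a:Q\to V/W$. Since $X=P/T$, Proposition \ref{prop ring} gives the formula in Item (2).

For $x\in X$, let $W_x$ be the group generated by the $\tilde s$ with $x\in D_s$. It fixes the fiber $P_x$ pointwise and it surjects onto $G_x$. Hence $G_x$ acts trivially on the fiber at $x$ of the principal $T/K$-bundle $P/K\to X$. Descent, applied to the associated line bundles, shows that $Q\to Y$ is a principal $T/K$-bundle.

Finally, let $Z$ be a component of $X^G$ of positive dimension. Every mirror meets $Z$ by ampleness. It then contains $Z$, since it corresponds to a reflecting hyperplane of $G$ at a point of $Z$. So $W=W_x$ for $x\in Z$. As $K$ acts freely on $P$, we get $K=1$. Item \eqref{item simple} follows, with $M_i$ the line bundles associated with $Q$. \qed

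\section{Proof of Theorem \ref{thm Pn}}\label{sec Pn}

The implication $(1)\Rightarrow(2)$ is clear. The implication $(3)\Rightarrow(1)$ is contained in the following statement.

\begin{proposition}\label{prop topology}
Let $f:X=\widetilde X/K\to\PP^n$ be a Chevalley cover. Then $\widetilde X$ is connected and simply connected, and $\Pic(\widetilde X)=\Z\cdot\OO_{\widetilde X}(1)$. Moreover, $f^*:H^i(\PP^n,\Q)\to H^i(X,\Q)$ is an isomorphism for $i\neq n$, and $f_*\OO_X$ is a direct sum of line bundles.
\end{proposition}

\begin{proof}
The coordinate ring of the cone \eqref{eq cone} is finite and free over $\C[y]$. So $C$ is a complete intersection of dimension $n+1$, smooth outside the origin. The weights are positive, so $C\setminus\{0\}$ retracts onto the link, and it is $(n-1)$-connected by Hamm's theorem. The homotopy and Gysin sequences of the $\C^*$-bundle $C\setminus\{0\}\to\widetilde X$ show that $\widetilde X$ is simply connected and has the integral cohomology of $\PP^n$ in degrees less than $n$. They also show that $H^2(\widetilde X,\Z)$ is generated by $\OO_{\widetilde X}(1)$, which gives the Picard group. Poincar\'e duality and passage to $K$-invariants give the assertion on $H^i(X,\Q)$. Finally, $f_*\OO_X$ is the sheaf associated with a graded direct summand of the free $\C[y]$-module $\OO(C)$.
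\end{proof}

We now prove $(2)\Rightarrow(3)$. Since $\PP^n$ is simply connected, $G$ is generated by reflections, and Section \ref{sec structure} applies. Put $A=\C^{n+1}\setminus\{0\}$. Since $T/K$ is a torus and $\Pic(\PP^n)=\Z$, the bundle $Q$ is induced from $A\to\PP^n$ by a homomorphism $\lambda:\C^*\to T/K$. That is, there is a map $\iota:A\to Q$ over $\PP^n$ with $\iota(ty)=\lambda(t)\iota(y)$. The coordinates $a_j$ of $a\circ\iota$ are regular on $A$, hence polynomials. By Proposition \ref{prop ring},
\[\widehat X:=A\times_QP=\{(y,v)\in A\times V\mid\theta_j(v)=a_j(y)\text{ for all }j\}.\]
This variety is a reduction of the principal $(\C^*\times T)$-bundle $A\times_{\PP^n}P\to X$ to the subgroup
\[\Gamma=\{(t,z)\in\C^*\times T\mid\lambda(t)=zK\}.\]
In particular $\widehat X$ is smooth, $\Gamma$ acts freely on it, and $\widehat X/\Gamma=X$.

The group $\Gamma$ is an extension of $\C^*$ by $K$. Its identity component $\Gamma^\circ$ is thus the image of an injective homomorphism $t\mapsto(t^q,t^{k_1},\ldots,t^{k_m})$ with $q>0$, and $\Gamma=\Gamma^\circ K$. The quotient $\widetilde X=\widehat X/\Gamma^\circ$ is finite \'etale over $X$. The ample bundles $f^*\OO(1)$ and $L_i$ pull back to $\OO_{\widetilde X}(q)$ and $\OO_{\widetilde X}(k_i)$, so $k_i>0$.

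By equivariance, $a_j$ has the same weighted degree as $\theta_j$. This degree is positive, so $a_j(0)=0$ and $\widehat X=C\setminus\{0\}$. Finally $X=\widetilde X/K$, where $K$ acts through the free action of $\Gamma/\Gamma^\circ$. Hence $f$ is a Chevalley cover. \qed

\section{Proof of Theorem \ref{thm degree}}\label{sec degree}

In this section $Y=\PP^n$ and $H=f^*\OO(1)$. We do not assume that the mirrors are ample. We begin with two lemmas.

\begin{lemma}\label{lem generate}
Let $Z\subset X$ be an irreducible closed subvariety of positive dimension. Then $G$ is generated by the stabilizers $G_z$ with $z\in Z$.
\end{lemma}

\begin{proof}
Let $G'$ be the subgroup that they generate. The set $X\times_{\PP^n}Z$ is the union of the graphs $Z_g=\{(gz,z)\mid z\in Z\}$. If $Z_g$ meets $Z_h$, then $g^{-1}h\in G'$. The cosets of $G'$ therefore partition $X\times_{\PP^n}Z$ into disjoint non-empty closed subsets. By the Fulton--Hansen theorem there is only one coset.
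\end{proof}

\begin{lemma}\label{lem hodge}
Let $\Sigma\subset X$ be a non-empty $G$-stable closed subset of pure dimension at least $2$. If a divisor $\xi$ is numerically trivial on each component of $\Sigma$, then $\xi\equiv 0$.
\end{lemma}

\begin{proof}
Since $H^*(X,\Q)^G=f^*H^*(\PP^n,\Q)$, the class of $\Sigma$ is a positive multiple of $H^r$, where $r\leq n-2$ is its codimension. Hence $\xi\cdot H^{n-1}=0$ and $\xi^2\cdot H^{n-2}=0$. The Hodge index theorem gives $\xi\equiv 0$.
\end{proof}

By Lemma \ref{lem order} and Theorem \ref{thm Pn}, Item \eqref{item less} is a particular case of the next result.

\begin{proposition}\label{prop ample}
Assume that every irreducible factor of every stabilizer has rank at most $n-2$. Then every mirror is ample.
\end{proposition}

\begin{proof}
Let $D$ be a mirror. For $x\in D$, let $W(x)$ be the irreducible factor of $G_x$ that contains $G_D$. Choose $x$ so that $W=W(x)$ has maximal order, and let $Z$ be the connected component of $X^W$ through $x$. Then $Z\subset D$ is smooth of dimension at least $2$.

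The isomorphism class of the representation of $W$ on $T_zX$ does not depend on $z\in Z$. So $W$ is an irreducible reflection subgroup of $G_z$, and it lies in a single irreducible factor. This factor is $W(z)$, and maximality gives $W(z)=W$. Thus $G_z$ normalizes $W$. Since it fixes $z$, it also preserves $Z$. By Lemma \ref{lem generate}, $W$ is normal in $G$ and $Z$ is $G$-stable.

The fibers of the normal bundle $N$ of $Z$ are copies of one irreducible representation $V$ of $W$. Hence $N\cong V\otimes L$ for a line bundle $L$ on $Z$. For $g\in G$, the mirror $D'=gD$ contains $Z$ and $G_{D'}\subset W$. Therefore
\[\OO(D')|_Z\cong N/N^{G_{D'}}\cong (V/V^{G_{D'}})\otimes L\cong L.\]
Lemma \ref{lem hodge} now gives $gD\equiv D$ for all $g$. So $|G|\,D\equiv\sum_g gD$. The latter divisor is $G$-invariant, hence numerically a positive multiple of $H$. Thus $D$ is ample.
\end{proof}

We turn to Item \eqref{item equal}. Assume that $n\geq 4$, that $|G|=n!$ and that $f$ is not a Chevalley cover. By Proposition \ref{prop ample}, some stabilizer has an irreducible factor of rank at least $n-1$. By Lemma \ref{lem order}, this factor is $G=S_n$, acting by the standard representation. So $G$ fixes pointwise a smooth connected curve $Z$.

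Let $D_{ij}$ be the mirror of the transposition $(ij)$ that contains $Z$. These are all the mirrors. Indeed, for any mirror $D$ the divisor $\sum_g gD$ is ample, so some $gD$ meets $Z$. In particular, $G_p$ is generated by the transpositions $(ij)$ with $p\in D_{ij}$, for every $p\in X$. We will construct a $\PP^1$-bundle on $X$ with $n$ sections that collide along the mirrors.

\medskip
\noindent{\bf Step 1: Numerically trivial divisors are principal.}
Let $X'\to X$ be a connected finite \'etale cover, and let $Z'\subset X'$ be a component of the preimage of $Z$. By the Fulton--Hansen theorem, $X'\times_{\PP^n}Z'$ is connected. Since $G$ fixes $Z$ pointwise, it has the same underlying space as $X'\times_XZ'$. This is an \'etale cover of $Z'$ with a section, so $X'=X$. Hence $H_1(X,\Z)=0$, which proves the claim.

\medskip
\noindent{\bf Step 2: Cross-ratios.}
For distinct $i,j,k,l$, put
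\[\xi_{ijkl}=D_{ik}+D_{jl}-D_{il}-D_{jk}.\]
The transposition $(ij)$ exchanges $D_{ik}$ with $D_{jk}$ and $D_{jl}$ with $D_{il}$. So $\xi_{ijkl}$ restricts to the zero divisor on $D_{ij}$, and likewise on $D_{kl}$.

For $1\leq h\leq n$, consider the fixed locus of the stabilizer of $h$ in $S_n$, and let $\Sigma_h$ be its component containing $Z$. This is a surface contained in $D_{ij}$ or in $D_{kl}$, and $\bigcup_h\Sigma_h$ is $G$-stable. By Lemma \ref{lem hodge} and Step 1, $\xi_{ijkl}$ is the divisor of a rational function $\lambda_{ijkl}$.

This function is a non-zero constant on $D_{ij}$ and on $D_{kl}$. The two constants agree, because $\lambda_{ijkl}$ is regular at a general point of $D_{ij}\cap D_{kl}$ near $Z$. We normalize them to be $1$. The functions $\lambda_{ijkl}$ are then uniquely determined, so $G$ permutes them according to their indices. We have
\begin{equation}\label{eq minus one}
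\dv(\lambda_{ijkl}-1)=D_{ij}+D_{kl}-D_{il}-D_{jk}.
\end{equation}
Indeed, the right-hand side is $\xi_{ikjl}$, so the left-hand side minus the right-hand side is effective and numerically trivial.

Put $x_1=1$, $x_{n-1}=0$, $x_n=\infty$, and $x_i=\lambda_{i,1,n-1,n}$ for $2\leq i\leq n-2$. For distinct $i,j\leq n-2$, the function $x_i/x_j$ has divisor $\xi_{i,j,n-1,n}$. It equals $1$ on $D_{ij}$: this holds by definition if $1\in\{i,j\}$, and otherwise because $(ij)$ exchanges $x_i$ and $x_j$. Hence $x_i/x_j=\lambda_{i,j,n-1,n}$. Put $B=D_{1n}+D_{n-1,n}-D_{1,n-1}$. Using \eqref{eq minus one} for $j\leq n-2$, and the definition of $x_i$ for $j=n-1$, we obtain
\begin{equation}\label{eq difference}
\dv(x_i-x_j)=D_{ij}-D_{in}-D_{jn}+B\qquad\text{for } i<j<n.
\end{equation}

\medskip
\noindent{\bf Step 3: Local sections.}
Fix $p\in X$. Choose local equations $u_i$ of $D_{in}$ and $b$ of $B$ at $p$. By \eqref{eq difference}, the function $\psi_{ij}=(x_i-x_j)u_iu_j/b$ is a local equation of $D_{ij}$, and
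\[\psi_{ij}u_k+\psi_{jk}u_i+\psi_{ki}u_j=0\qquad\text{for } i,j,k<n.\]
If all the $u_i$ vanish at $p$, then $G_p=S_n$. In that case the Coxeter relations determine the Gram matrix of suitably scaled roots of $(12),\ldots,(n-1\ n)$. So $T_pX$ is the sum of the standard and trivial representations, and the $du_i$ are independent at $p$.

Thus $(u_1,\ldots,u_{n-1})$ contains a unit or is a regular sequence. Its length is at least $3$, so its Koszul cochain complex is exact in degree $2$. Hence
\[\psi_{ij}=g_iu_j-g_ju_i\qquad\text{with } g_i\in\OO_{X,p}.\]
It follows that $c=x_i/b-g_i/u_i$ does not depend on $i<n$. The element $x\mapsto x/b-c$ of $\mathrm{PGL}_2(\C(X))$ sends $x_i$ to $[g_i:u_i]$ and $x_n$ to $[1:0]$.

Suppose that $g_i$ and $u_i$ both vanish at $p$. Then $p\in D_{ij}$ for all $j\neq i$, so $G_p=S_n$ and every $u_j$ vanishes at $p$. This gives $d\psi_{ij}=-g_j(p)\,du_i$ at $p$, contradicting the transversality of $D_{ij}$ and $D_{in}$.

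So, after a M\"obius transformation over $\C(X)$, the $x_i$ become morphisms to $\PP^1$ near $p$. Moreover, the equation $x_i=x_j$ defines $D_{ij}$ as a scheme.

\medskip
\noindent{\bf Step 4: Gluing and descent.}
Two of these local presentations differ by an element of $\mathrm{PGL}_2(\C(X))$. This element is regular wherever the $x_i$ take at least three values. Since $n\geq 4$, every other point lies on two mirrors, so these points form a set of codimension at least $2$. As $\mathrm{PGL}_2$ is affine, the element is regular on the whole overlap.

We obtain a $\PP^1$-bundle $\mathcal P\to X$ with sections $x_1,\ldots,x_n$. Their cross-ratios have divisors $\xi_{ijkl}$ and equal $1$ on $D_{ij}$, so they are the $\lambda_{ijkl}$. Therefore each $g\in G$ lifts uniquely to the generic fiber of $\mathcal P$ so as to send $x_i$ to $x_{g(i)}$. By the same extension argument, $G$ acts on $\mathcal P$.

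Over a general point of $D_{ij}$, the transposition $(ij)$ fixes $n-1\geq 3$ points of the fiber. So it acts trivially on all fibers over $D_{ij}$, and each $G_p$ acts trivially on $\mathcal P_p$. We apply descent to the rank three bundle in which $\mathcal P$ is anticanonically embedded, and to the line of quadratic forms defining $\mathcal P$. This shows that $\mathcal P$ comes from a smooth conic bundle over $\PP^n$. Since $\mathrm{Br}(\PP^n)=0$, this conic bundle has the form $\PP(E)$.

The sections $x_i$ give an $S_n$-equivariant map from $X$ to the $n$-fold fiber power of $\PP(E)$. On the quotients it induces a section $\sigma$, so we get a morphism $X\to X_\sigma$ over $\PP^n$. It is injective, because $G_p$ is the stabilizer of $(x_1(p),\ldots,x_n(p))$. It is also unramified. Indeed, a tangent vector at $p$ in its kernel is tangent to all mirrors through $p$, so it is $G_p$-invariant, and $df$ is injective on such vectors. We thus have a closed immersion between finite flat schemes of degree $n!$ over $\PP^n$, and it is an isomorphism. \qed

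\section{Consequences}\label{sec consequences}

Theorem \ref{thm degree} and Proposition \ref{prop topology} give the following form of Lazarsfeld's theorem for Galois covers.

\begin{corollary}\label{cor barth}
Let $f:X\to\PP^n$ be a smooth Galois cover of degree less than $n!$. Then $H^i(X,\Q)\cong H^i(\PP^n,\Q)$ for all $i\neq n$, the group $\pi_1(X)$ is finite abelian, and $f_*\OO_X$ is a direct sum of line bundles.
\end{corollary}

In a smaller range of degrees we also get a fixed point.

\begin{corollary}\label{cor fixed}
Let $n\geq 4$ and let $G$ be a group of order less than $2^n$. Then $G$ is the group of a smooth Galois cover $X\to\PP^n$ if and only if it is isomorphic to a complex reflection group. Every such cover is simple, and $G$ fixes a point of $X$.
\end{corollary}

\begin{proof}
Given a cover, choose a stabilizer $G_x$ of maximal order. By Lemma \ref{lem order}, a reflection group of rank $r$ has order at least $2^r$. So the component $Z$ of $X^{G_x}$ through $x$ has positive dimension. By maximality $G_z=G_x$ for all $z\in Z$, and Lemma \ref{lem generate} gives $G=G_x$. Since $2^n\leq n!$, the mirrors are ample, and Item \eqref{item simple} of Theorem \ref{thm structure} applies. The converse is Example \ref{ex simple}.
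\end{proof}

A \emph{Galois projection} of $X\subset\PP^N$ is a linear projection, with center disjoint from $X$, that induces a Galois cover $X\to\PP^n$ (cf.~\cite{Yo}). Hartshorne's conjecture predicts that a smooth $X\subset\PP^N$ is a complete intersection when $3n>2N$.

\begin{corollary}\label{cor hartshorne}
Let $X\subset\PP^N$ be a smooth non-degenerate variety of dimension $n\geq 3$ that admits a Galois projection. If $X$ is linearly normal and $\Pic(X)=\Z\cdot\OO_X(1)$, then $X$ is a complete intersection. In particular, this is so if $3n>2N$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm Pn}, the projection is a Chevalley cover. The group $\pi_1(X)$ is finite abelian and $\Pic(X)$ has no torsion, so $X=\widetilde X$. The hyperplane bundle is $\OO_{\widetilde X}(q)$ and it generates $\Pic(X)$, so $q=1$. In particular $W$ acts faithfully on $X$.

The section ring of $X$ is $\OO(C)$, because $C$ is Cohen--Macaulay of dimension at least $2$. If $k_i>1$, then the factor of $W$ acting on $V_i$ acts trivially on $H^0(X,\OO_X(1))$, and hence on $X$. So all the weights equal $1$. Since $\deg\theta_j\geq 2$ and $X$ is linearly normal, $y$ and $v$ are homogeneous coordinates on $\PP^N$. Then \eqref{eq cone} presents $X$ as a complete intersection.

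If $3n>2N$, then $2n-N\geq 2$. The hypothesis on the Picard group then holds by the Barth--Larsen theorem \cite[\S3.2]{L2}. Linear normality holds by Zak's theorem \cite[\S3.4]{L2}, which only requires $3n>2(N-1)$.
\end{proof}

Finally, singularities of high codimension can be allowed.

\begin{corollary}\label{cor normal}
Let $f:X\to\PP^n$ be a Galois cover of degree less than $m!$ with $X$ normal, where $3\leq m\leq n$. If the singular locus of $X$ has codimension greater than $m$, then $f_*\OO_X$ is a direct sum of line bundles. In particular $X$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Take a general flag $\PP^m\subset\PP^{m+1}\subset\cdots\subset\PP^n$. By Bertini's theorems, the preimages of its members are normal and irreducible, and the preimage of $\PP^m$ is smooth. So the restrictions of $f_*\OO_X$ are reflexive, and the first one splits by Corollary \ref{cor barth}. A reflexive sheaf on $\PP^k$, $k\geq 3$, splits if its restriction to some hyperplane does \cite{AY}. We conclude by induction along the flag.
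\end{proof}

\section{Examples}\label{sec examples}

The following examples show that the different cases in our statements do occur.

\begin{example}\label{ex simple}
Let $W$ be any complex reflection group. Take all weights equal to $1$, and take general forms $a_j$. Since $y\neq 0$ on $C\setminus\{0\}$, this variety is smooth by Bertini's theorem. Hence $W$ is the group of a smooth simple cover of $\PP^n$ for every $n\geq 3$.
\end{example}

\begin{example}
The quotient by $K$ cannot be omitted in Theorem \ref{thm Pn}. Take $W=(\Z/2\Z)^{2n+2}$, $q=2$, $k_i=1$, and the equations $v_j^2=a_j(y)$, where the $a_j$ are linear forms in general position. Then $\widetilde X$ is a smooth intersection of $n+1$ quadrics in $\PP^{2n+1}$, and no $n+1$ coordinates vanish simultaneously on it. So the involution that changes the signs of $v_1,\ldots,v_{n+1}$ acts freely. The quotient is a Chevalley cover with fundamental group $\Z/2\Z$. Its degree is $4^n$, which is less than $n!$ for $n\geq 9$.
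\end{example}

\begin{example}
Let $E$ be any bundle of rank two on $\PP^n$, with Chern classes $c_1,c_2\in\Z$. Take $k$ so large that $\mathcal E=\Sym^nE\otimes\OO(k)$ is ample and globally generated, and let $\sigma$ be a general section. It vanishes nowhere, since $\mathcal E$ has rank $n+1$. The variety $X_\sigma$ is smooth by Bertini's theorem.

The cone of $n$-th powers in $\mathcal E$ has dimension $n+2$. By the positivity of cone classes \cite[\S8.2]{L2}, a cone in an ample bundle meets every section if its dimension is at least the rank. So some fiber of $X_\sigma\to\PP^n$ is a single point, and $X_\sigma$ is connected. It is therefore a smooth Galois cover with group $S_n$.

Let $h_i$ be the relative hyperplane class of the $i$-th factor $\PP(E)$. On $X_\sigma$ we have
\[h_1+\cdots+h_n=kH\qquad\text{and}\qquad h_i^2+c_1Hh_i+c_2H^2=0.\]
If the Picard number is one, then $h_i\equiv (k/n)H$ by symmetry, and hence $k^2+c_1nk+c_2n^2=0$. For all large $k$, then, $X_\sigma$ is not a Chevalley cover. So every bundle of rank two occurs in Item \eqref{item equal} of Theorem \ref{thm degree}.
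\end{example}

\end{document}
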